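\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\uo}{{\underline\omega}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}

\title{A covering argument for the SRB property\\ in random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract.} {\small For random diffeomorphisms with an absolutely continuous stationary measure and a positive Lyapunov exponent, the sample measures are SRB measures. Ledrappier and Young proved this by way of entropy, and Blumenthal and Young by following pieces of submanifolds under the dynamics. We give a short proof that does neither. It consists of one volume estimate for exponentially shrinking Bowen balls and a covering argument. Zero exponents need no separate treatment, and the stationary density need not be continuous.}

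\vskip .4in
The purpose of this note is to give a short explanation of why, in a chaotic random dynamical system, a density transported from the remote past to the present becomes an SRB measure.

\bigskip\noindent
{\bf Volume and unstable manifolds}

\smallskip
The SRB property says, in effect, that a set $K$ of positive measure cannot meet every unstable manifold in a set of leaf volume zero. This formulation suggests an argument. Suppose $K$ is approximated by sets $K_n$ whose preimages at time $-n$ have volume bounded below. Cover $K_n$ by thin tubes, each made of points whose backward orbits approach one another exponentially for $n$ steps. If the cover is efficient, then $K_n$ fills a definite fraction of one tube. As $n\to\infty$, this tube collapses onto a piece of unstable manifold, and $K$ should fill a definite fraction of that piece.

For a dissipative deterministic map there is an obstacle. Tubes have a controlled shape along the regular orbits of Pesin theory, and the regular orbits supplied by an invariant measure may fill a set of volume zero.

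\bigskip\noindent
{\bf What the noise provides}

\smallskip
When the maps are chosen independently, the state at time $-n$ is independent of the maps applied afterwards, and its law is the stationary measure. If that measure has a density, then a positive volume of points can be made regular by altering only the maps applied before time $-n$. A tube of length $n$ does not see such an alteration, and the argument above becomes a proof.

\bigskip\noindent
{\bf Main Result (informal version).} {\it If an ergodic stationary measure has a density and a positive Lyapunov exponent, then its images under longer and longer stretches of the past converge almost surely to SRB measures.}

\bigskip
The theorem is due to Ledrappier and Young \cite{LY88}; see also \cite{LQ}, and \cite{LQZ} for noninvertible maps. Their proof first establishes the entropy formula, using the absolute continuity of the stable foliation. It then applies a random version of the entropy characterization of SRB measures \cite{LY85}. The work closest to ours is the direct proof of Blumenthal and Young \cite{BY}, which assumes a continuous density. They push forward small graphs, collect the images into stacks, show that these converge to a stack of unstable leaves, and carry bounds on conditional densities to the limit.

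We take from \cite[Sects.~4.1--4.2]{BY} the idea of giving a point an artificial past that puts it in a uniformity set at times $-n$ and $0$. The compactness observation that such points accumulate on points with a good true past is also theirs. Volume estimates for dynamical balls go back to Bowen and Ruelle \cite{BR}, and balls of variable radius to Ma\~n\'e \cite{Mane}. Ben Ovadia and Rodriguez Hertz \cite{BRH1,BRH2} used covers by exponentially shrinking Bowen balls to prove entropy formulas, including for limits of volume, and Lian and Zhang \cite{LZ} estimate the volume of such balls for random systems. We parametrize orbit segments by mixed boundary values, a classical device of Perron and Shilnikov \cite{Sh}.

What we add is the way these ideas are combined. Our balls have unit size at time $0$ and shrink towards the past. The errors of linearization are therefore summable, and volumes are known up to a constant factor, where entropy arguments allow a factor $e^{\epsilon n}$. We also pass to the limit in {\it sets} rather than in conditional measures. As a result, the proof needs no measurable selection, graph transforms, continuity of Oseledets subspaces, stacks of leaves or approximating partitions. The only smooth ergodic theory it quotes is Oseledets' theorem and the unstable manifold theorem, both of which are needed to state the result.

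\section{Setting and statement of the theorem}

Let $M$ be a compact Riemannian manifold without boundary, with distance $d$ and volume $\Leb$. Let $P$ be a Borel probability measure on a Polish space $\Omega$, and let $\omega\mapsto f_\omega\in\operatorname{Diff}^2(M)$ be a Borel map satisfying
\begin{equation}\label{eq:int}
\int\big(\log^+\|f_\omega\|_{C^2}+\log^+\|f_\omega^{-1}\|_{C^2}\big)\,dP(\omega)<\infty .
\end{equation}
Give $\Omega^\Z$ the product topology, the measure $\P=P^\Z$ and the left shift $\theta$. For $\uo=(\omega_i)\in\Omega^\Z$ and $n\ge0$, put
\[
f^n_\uo=f_{\omega_n}\circ\cdots\circ f_{\omega_1},\qquad
f^{-n}_\uo=(f^n_{\theta^{-n}\uo})^{-1},\qquad
\tau(x,\uo)=(f_{\omega_1}x,\theta\uo).
\]
Note that $f^{-n}_\uo$ depends only on $\omega_{-n+1},\dots,\omega_0$. We write $\uo^+=(\omega_i)_{i>0}$ for the future of $\uo$, and $\P^+$ for its law.

A Borel probability measure $\mu$ on $M$ is {\it stationary} if $\mu=\int(f_\omega)_*\mu\,dP(\omega)$. We use the following standard facts \cite[Ch.~1]{Arnold}, \cite[Ch.~VI]{LQ}. There is a unique $\tau$-invariant probability measure $\mu^*$ on $M\times\Omega^\Z$ such that
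\begin{equation}\label{eq:marginal}
\text{the image of $\mu^*$ under $(x,\uo)\mapsto(x,\uo^+)$ is $\mu\times\P^+$.}
\end{equation}
It is ergodic if $\mu$ is. Its conditional measures $\mu_\uo$ on the fibers $M\times\{\uo\}$ are the {\it sample measures}, and $(f^n_{\theta^{-n}\uo})_*\mu\to\mu_\uo$ weakly for $\P$-a.e.\ $\uo$.

Suppose $\mu$ is ergodic. The Lyapunov exponents are then constant $\mu^*$-a.e., and by \eqref{eq:marginal} they are those of the one-sided system $(f^n_{\uo^+},\mu\times\P^+)$. Let $u$ be the number of positive exponents, counted with multiplicity, and let $s=\dim M-u$. The {\it unstable manifold} of $p=(x,\uo)$ is
\[
W^u(p)=\Big\{y\in M:\ \limsup_{k\to\infty}\tfrac1k\log d(f^{-k}_\uo x,f^{-k}_\uo y)<0\Big\}.
\]
If $u\ge1$, the unstable manifold theorem \cite[Ch.~VI]{LQ} says that for $\mu^*$-a.e.\ $p$ this set is an injectively immersed $C^1$ copy of $\R^u$, namely the union of the forward images of the local unstable manifolds at the points $\tau^{-n}p$.

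A measurable partition $\eta$ of $M\times\Omega^\Z$ is {\it subordinate to $W^u$} if, for $\mu^*$-a.e.\ $p=(x,\uo)$, the atom $\eta(p)$ lies in $W^u(p)\times\{\uo\}$ and contains a neighborhood of $p$ in that leaf. We write $\nu_p$ for the conditional measure of $\mu^*$ on $\eta(p)$, viewed as a measure on $M$. Since atoms lie in fibers, the $\nu_p$ are also the conditional measures of the $\mu_\uo$.

\begin{defn}
The $\mu_\uo$ are {\bf random SRB measures} if $u\ge1$ and, for every measurable partition subordinate to $W^u$, the measure $\nu_p$ is absolutely continuous with respect to the Riemannian volume of $W^u(p)$ for $\mu^*$-a.e.\ $p$.
\end{defn}

\noindent
{\bf Main Theorem.} {\it Assume \eqref{eq:int}, and let $\mu$ be an ergodic stationary measure. If $\mu\ll\Leb$ and there is a positive Lyapunov exponent, then the $\mu_\uo$ are random SRB measures.}

\bigskip
This is the Main Theorem of \cite{BY} with the continuity of the density omitted. As there, the entropy formula follows, because random SRB measures are known to satisfy it \cite[Ch.~VI]{LQ}. We make no use of that fact.

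In Section 2 we reduce the theorem to a statement about compact sets, the Main Proposition. Section 3 contains the volume estimate, and Section 4 the covering argument.

\bigskip\noindent
{\it Notation.}
\begin{itemize}
\item[--] $\Bc(x,r)$ is the open ball in $M$. We fix $r_M>0$ such that each $\exp_x$ maps the $r_M$-ball of $T_xM$ diffeomorphically onto $\Bc(x,r_M)$, with Lipschitz constant at most $2$ in both directions.
\item[--] For $z=(a,b)\in\R^u\times\R^s$ we put $|z|=\max\{|a|,|b|\}$, with Euclidean norms on the factors. Closed balls about $0$ are written $B(r)=B^u(r)\times B^s(r)$. Lebesgue measure on Euclidean spaces is also written $\Leb$.
\item[--] $\delta>0$ is one fifth of the smallest positive Lyapunov exponent.
\end{itemize}

\section{Preliminaries and reduction to the Main Proposition}

\subsection{Lyapunov charts}

We use the usual Lyapunov charts, with the zero and negative exponents grouped together in the factor $\R^s$. The Appendix derives them from Oseledets' theorem.

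\begin{prop}\label{prop:charts}
There are a $\tau$-invariant Borel set $\Gamma$ with $\mu^*(\Gamma)=1$, a Borel function $l\ge\max\{1,2/r_M\}$ on $\Gamma$, and linear isomorphisms $L_p:\R^u\times\R^s\to T_xM$ for $p=(x,\uo)\in\Gamma$, such that the following hold with $\Phi_p=\exp_x\circ L_p$.
\begin{itemize}
\item[(a)] $\|L_p\|\le1$, \ $\|L_p^{-1}\|\le l(p)$, \ and \ $l(\tau^{-1}p)\le e^\delta l(p)$.
\item[(b)] The map $F_p=\Phi_{\tau p}^{-1}\circ f_{\omega_1}\circ\Phi_p$ is defined on $B(1/l(p))$ and fixes $0$. Its derivative at $0$ is block diagonal, $dF_p(0)=\operatorname{diag}(A_p,S_p)$, with $\|A_p^{-1}\|\le e^{-4\delta}$ and $\|S_p\|\le e^\delta$.
\item[(c)] $\|dF_p(z)-dF_p(0)\|\le l(p)|z|$ for $z\in B(1/l(p))$.
\end{itemize}
\end{prop}

Here $\Phi_p^{-1}$ means $L_p^{-1}\circ\exp_x^{-1}$, defined on $\Bc(x,r_M)$. By (a), it is bi-Lipschitz with constant $2l(p)$, and
\begin{equation}\label{eq:dist}
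d(x,y)\le|\Phi_p^{-1}y|\le l(p)\,d(x,y)\qquad\text{for }y\in\Bc(x,r_M).
\end{equation}

\subsection{Hausdorff measure and content}

Let $\Hc^u$ denote $u$-dimensional Hausdorff measure on $M$. On an injectively immersed $u$-dimensional $C^1$ submanifold it is a constant multiple of the Riemannian volume. The {\it Hausdorff content} of $Y\subset M$ is
\[
\Hc^u_\infty(Y)=\inf\Big\{\sum_j(\diam U_j)^u:\ \{U_j\}\text{ is a countable open cover of }Y\Big\}.
\]
A set of positive content has positive $\Hc^u$-measure. We also need the basic density theorem for measures \cite[Theorem 6.9]{Mattila}, which carries over to $M$ through a smooth embedding in Euclidean space.

\begin{lem}\label{lem:density}
For a finite Borel measure $\nu$ on $M$, let
\[
N(\nu)=\Big\{x\in M:\ \limsup_{j\to\infty}2^{ju}\,\nu(\Bc(x,2^{-j}))=\infty\Big\}.
\]
Then $\Hc^u(N(\nu))=0$, and the restriction of $\nu$ to $M\setminus N(\nu)$ is absolutely continuous with respect to $\Hc^u$.
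\end{lem}

\subsection{The Main Proposition and deduction of the Main Theorem}

For $K\subset M\times\Omega^\Z$, write $K_\uo=\{x:(x,\uo)\in K\}$.

\begin{prop}[Main Proposition]\label{prop:main}
If $K\subset\Gamma$ is compact and $\mu^*(K)>0$, then there is $p=(x,\uo)\in K$ such that $\Hc^u\big(K_\uo\cap W^u(p)\big)>0$.
\end{prop}

\begin{proof}[Proof of the Main Theorem, given Proposition \ref{prop:main}]
Let $\eta$ be subordinate to $W^u$. Choose a Borel set $\Gamma'\subset\Gamma$ of full measure on which the unstable manifold theorem and the subordination property hold, and on which $\nu_p$ is Borel in $p$, is carried by $\eta(p)$ and depends only on $\eta(p)$. Consider the Borel set
\[
N=\{p=(x,\uo)\in\Gamma':\ x\in N(\nu_p)\}.
\]
It suffices to show that $\mu^*(N)=0$. Indeed, disintegration then gives $\nu_p(N(\nu_p))=0$ for a.e.\ $p$, so that $\nu_p\ll\Hc^u$ by Lemma \ref{lem:density}.

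Suppose instead that $N$ contains a compact set $K$ of positive measure, and let $p=(x,\uo)\in K$. If $y\in K_\uo\cap W^u(p)$, then $W^u(y,\uo)=W^u(p)$, so the atom $\eta(y,\uo)$ contains a $u$-dimensional disc lying in $W^u(p)$. Since $\Hc^u$ is $\sigma$-finite on $W^u(p)$, only countably many atoms arise in this way. Within each of them, $K_\uo$ is contained in $N(\nu)$, where $\nu$ is the conditional measure of that atom. By Lemma \ref{lem:density}, $\Hc^u(K_\uo\cap W^u(p))=0$. As $p\in K$ was arbitrary, this contradicts Proposition \ref{prop:main}.
\end{proof}

\section{Geometry of backward Bowen balls}

In this section we fix $l_0\ge1$, $n\ge1$ and $p=(x,\uo)\in\Gamma$ with $l(p)\le l_0$. We write $p_k=\tau^{-k}p$, and abbreviate $\Phi_{p_k},F_{p_k},A_{p_k},S_{p_k}$ to $\Phi_k,F_k,A_k,S_k$. Thus $F_k$ maps the chart at time $-k$ to the chart at time $-k+1$, and $l(p_k)\le l_0e^{\delta k}$. Put
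\[
J=\prod_{k=1}^n|\det A_k| .
\]
Choose $r_0>0$, independent of $n$ and $p$, so small that
\begin{equation}\label{eq:r0}
l_0r_0<1-e^{-\delta}\qquad\text{and}\qquad\prod_{k\ge1}(1-\epsilon_k)^u\ge\tfrac12,
\qquad\text{where }\epsilon_k=l_0r_0e^{-\delta k}.
\end{equation}

\subsection{Orbit segments with prescribed boundary values}

For $\kappa\in\{2\delta,3\delta\}$ and $0<r\le r_0$, let $T(\kappa,r)$ be the compact set of points $z_n$ whose successive images $z_{k-1}=F_k(z_k)$ satisfy
\[
|z_k|\le re^{-\kappa k}\qquad\text{for }0\le k\le n.
\]
Write $z_k=(a_k,b_k)$. We describe such an orbit by its expanding coordinate at the end and its other coordinate at the beginning:
\[
\Psi(z_n)=(a_0,b_n).
\]

\begin{lem}\label{lem:bvp}
The map $\Psi$ is a bijection from $T(\kappa,r)$ onto $B^u(r)\times B^s(re^{-\kappa n})$, and $\frac12J\le|\det d\Psi|\le2J$ on $T(\kappa,r)$.
\end{lem}

\begin{proof}
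Let $Q_k=B(re^{-\kappa k})$. On $Q_k$ we have $l(p_k)|z|\le\epsilon_k<1$. By Proposition \ref{prop:charts}, $F_k$ is defined near $Q_k$, and on $Q_k$
\[
F_k(z)=\big(A_ka+R^u_k(z),\ S_kb+R^s_k(z)\big),\qquad R_k(0)=0,\qquad\|dR_k\|\le\epsilon_k ,
\]
where $z=(a,b)$ and $R_k=(R^u_k,R^s_k)$.

\smallskip
{\it Bijectivity.} Fix $a\in B^u(r)$ and $b\in B^s(re^{-\kappa n})$. Give $Q_0\times\cdots\times Q_n$ the norm $\max_ke^{\kappa k}|z_k|$. The orbits in this set with $a_0=a$ and $b_n=b$ are exactly the fixed points of the map $(z_k)\mapsto(z_k')$ defined by $a_0'=a$, $b_n'=b$ and
\[
a_k'=A_k^{-1}\big(a_{k-1}-R^u_k(z_k)\big),\qquad
b_{k-1}'=S_kb_k+R^s_k(z_k)\qquad(1\le k\le n).
\]
The weighted components $e^{\kappa k}a_k'$ and $e^{\kappa(k-1)}b_{k-1}'$ vanish at the zero sequence. Their Lipschitz constants are at most
\[
e^{-4\delta}(e^\kappa+\epsilon_k)\qquad\text{and}\qquad e^{-\kappa}(e^\delta+\epsilon_k)
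\]
respectively, and both numbers are at most $e^{-\delta}+l_0r_0<1$. So the map is a contraction of $Q_0\times\cdots\times Q_n$ into itself, and it has exactly one fixed point.

\smallskip
{\it Jacobian.} Since $\Psi$ keeps $b_n$, we have $\det d\Psi=\det(\partial a_0/\partial a_n)$. Follow the plane $\R^u\times\{0\}$ along the orbit of $z_n$. Suppose its image at $z_k$ is the graph of a linear map $H_k:\R^u\to\R^s$ with $\|H_k\|\le1$, as it is for $k=n$. Then
\[
dF_k(z_k)(\xi,H_k\xi)=\big((A_k+E_k)\xi,\ \zeta\big),
\]
where $E_k\xi=dR^u_k(z_k)(\xi,H_k\xi)$, so that $\|E_k\|\le\epsilon_k$. Since $\epsilon_k<\delta$,
\[
|\zeta|\le(e^\delta+\epsilon_k)|\xi|\le(e^{4\delta}-\epsilon_k)|\xi|\le|(A_k+E_k)\xi| .
\]
Hence the image at $z_{k-1}$ is again such a graph. By induction, $\partial a_0/\partial a_n=(A_1+E_1)\cdots(A_n+E_n)$, and therefore
\[
|\det d\Psi|=J\prod_{k=1}^n|\det(I+A_k^{-1}E_k)| .
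\]
The $k$th factor lies between $(1-\epsilon_k)^u$ and $(1+\epsilon_k)^u\le(1-\epsilon_k)^{-u}$. The bounds now follow from \eqref{eq:r0}.
\end{proof}

\subsection{Relative volume and Hausdorff content}

Define a metric and a measure on $M$ by
\[
d_n(y,y')=\max_{0\le k\le n}e^{3\delta k}\,d(f^{-k}_\uo y,f^{-k}_\uo y'),\qquad
m_n(Y)=\Leb(f^{-n}_\uo Y).
\]
Both depend only on $\omega_{-n+1},\dots,\omega_0$. The closed $d_n$-balls $D_n(y,r)$ are the tubes of the Introduction. The next lemma says that a set which fills a definite fraction of a tube has definite $u$-dimensional content.

\begin{lem}\label{lem:volume}
Let $\rho=r_0/(2l_0)$. There is a constant $C$, independent of $n$ and $p$, with the following property. If $l(p)\le l_0$ and $l(\tau^{-n}p)\le l_0$, then every compact set $Y\subset D_n(x,2\rho)$ satisfies
\[
m_n(Y)\le C\,\Hc^u_\infty(Y)\;m_n\big(D_n(x,\rho)\big).
\]
\end{lem}

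\begin{proof}
We write $\lesssim$ and $\gtrsim$ for inequalities up to constants independent of $n$, $p$ and $Y$. Since $l(p_n)\le l_0$, the chart $\Phi_n$ distorts volume by at most such a constant.

If $z_n\in T(3\delta,\rho)$, then $y=\Phi_0z_0$ satisfies $f^{-k}_\uo y=\Phi_kz_k$ for $0\le k\le n$, and so $y\in D_n(x,\rho)$ by \eqref{eq:dist}. Lemma \ref{lem:bvp} and a change of variables give
\begin{equation}\label{eq:lower}
m_n\big(D_n(x,\rho)\big)\gtrsim\Leb\big(T(3\delta,\rho)\big)\gtrsim J^{-1}e^{-3\delta ns}.
\end{equation}

Now let $y\in Y$. As $2\rho e^{-3\delta k}\le1/l(p_k)<r_M$, the points $z_k=\Phi_k^{-1}(f^{-k}_\uo y)$ are defined for $0\le k\le n$. By \eqref{eq:dist},
\[
|z_k|\le l(p_k)\,2\rho e^{-3\delta k}\le r_0e^{-2\delta k},
\]
and for $k=n$ the assumption $l(p_n)\le l_0$ improves this to $|z_n|\le r_0e^{-3\delta n}$. Thus the set $Z=\Phi_n^{-1}(f^{-n}_\uo Y)$ lies in $T(2\delta,r_0)$, and
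\[
\Psi(Z)\subset\pi(\Phi_0^{-1}Y)\times B^s(r_0e^{-3\delta n}),
\]
where $\pi(a,b)=a$. The map $\pi\circ\Phi_0^{-1}$ is $2l_0$-Lipschitz, and a subset of $\R^u$ of diameter $t$ lies in a cube of side $t$. Hence $\Leb(\pi(\Phi_0^{-1}Y))\le(2l_0)^u\,\Hc^u_\infty(Y)$. Applying Lemma \ref{lem:bvp} again,
\begin{equation}\label{eq:upper}
m_n(Y)\lesssim\Leb(Z)\le2J^{-1}\Leb(\Psi(Z))\lesssim J^{-1}e^{-3\delta ns}\,\Hc^u_\infty(Y).
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower} proves the lemma.
\end{proof}

\section{Proof of the Main Proposition}

Let $K\subset\Gamma$ be compact with $\mu^*(K)=2c>0$. Choose $l_0$ so that $\mu^*\{l>l_0\}<c/2$, and let $\rho$ and $C$ be as in Lemma \ref{lem:volume}.

\subsection{Points with a good finite past}

By invariance and inner regularity of $\mu^*$, for each $n\ge1$ there is a compact set
\[
\Theta_n\subset\{q\in\tau^{-n}K:\ l(q)\le l_0,\ l(\tau^nq)\le l_0\}\qquad\text{with}\qquad\mu^*(\Theta_n)\ge c.
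\]
Let $\Theta_n^+$ be its image under $(y,\uo)\mapsto(y,\uo^+)$, which is again compact, and put
\[
G_n(\uo)=\{y\in M:\ (y,(\theta^{-n}\uo)^+)\in\Theta_n^+\}.
\]
By Fubini's theorem and \eqref{eq:marginal},
\[
\int\mu(G_n(\uo))\,d\P(\uo)=(\mu\times\P^+)(\Theta_n^+)\ge\mu^*(\Theta_n)\ge c.
\]
The integrands are bounded by $1$, so Fatou's lemma yields an $\uo$ with $\limsup_n\mu(G_n(\uo))\ge c$. We fix this $\uo$ from now on and take $d_n$ and $m_n$ with respect to it. Since $\mu\ll\Leb$, there is $c'>0$ such that $\Leb(G_n(\uo))\ge c'$ for infinitely many $n$. We consider only these $n$.

The compact sets $K_n=f^n_{\theta^{-n}\uo}(G_n(\uo))$ have two properties, both immediate from the construction:
\begin{itemize}
\item[(i)] $m_n(K_n)\ge c'$;
\item[(ii)] for each $y\in K_n$ there is $\uo'\in\Omega^\Z$, with $\omega_i'=\omega_i$ for all $i>-n$, such that $p'=(y,\uo')$ lies in $K$ and satisfies $l(p')\le l_0$ and $l(\tau^{-n}p')\le l_0$.
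\end{itemize}
The sequences $\uo'$ and $\uo$ define the same $d_n$ and $m_n$. By (ii), Lemma \ref{lem:volume} therefore applies to $d_n$-balls centered at any point of $K_n$.

\subsection{The covering argument}

Let $\{y_j\}$ be a maximal subset of $K_n$ whose mutual $d_n$-distances exceed $2\rho$. It is finite by compactness. The balls $D_n(y_j,2\rho)$ cover $K_n$, and the balls $D_n(y_j,\rho)$ are disjoint. By (i) and Lemma \ref{lem:volume},
\begin{align*}
c'\le\sum_jm_n\big(K_n\cap D_n(y_j,2\rho)\big)
&\le C\,\max_j\Hc^u_\infty\big(K_n\cap D_n(y_j,2\rho)\big)\sum_jm_n\big(D_n(y_j,\rho)\big)\\
&\le C\,\Leb(M)\,\max_j\Hc^u_\infty\big(K_n\cap D_n(y_j,2\rho)\big).
\end{align*}
So there is a point $x^n\in K_n$ for which $Y_n=K_n\cap D_n(x^n,2\rho)$ satisfies
\begin{equation}\label{eq:content}
\Hc^u_\infty(Y_n)\ge c'':=\frac{c'}{C\,\Leb(M)} .
\end{equation}

\subsection{Letting $n\to\infty$}

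Pass to a subsequence along which $x^n\to x$. Let $Y$ be the set of all subsequential limits of sequences $y^n\in Y_n$; it contains $x$. We claim that
\[
Y\subset K_\uo\cap W^u(x,\uo).
\]
Indeed, suppose $y^n\to y$ along a subsequence, with $y^n\in Y_n$. By (ii), there are $\uo^n$ agreeing with $\uo$ after time $-n$ such that $(y^n,\uo^n)\in K$. Since $\uo^n\to\uo$ and $K$ is closed, $(y,\uo)\in K$. Moreover, for each fixed $k$, the inequality $d(f^{-k}_\uo x^n,f^{-k}_\uo y^n)\le2\rho e^{-3\delta k}$ holds for $n\ge k$ and passes to the limit. Hence $y\in W^u(x,\uo)$, which proves the claim. In particular, $(x,\uo)\in K$.

Finally, since $M$ is compact, any open set containing $Y$ contains $Y_n$ for all large $n$. Every open cover of $Y$ is therefore an open cover of some $Y_n$, and \eqref{eq:content} gives $\Hc^u_\infty(Y)\ge c''>0$. It follows that $\Hc^u(K_\uo\cap W^u(x,\uo))>0$. This proves Proposition \ref{prop:main}, and with it the Main Theorem. \qed

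\section*{Appendix}

For completeness we recall the standard construction of Lyapunov charts; compare \cite{LY85}, \cite[Ch.~VI]{LQ} and \cite[Ch.~4]{Arnold}.

\begin{proof}[Proof of Proposition \ref{prop:charts}]
By Oseledets' theorem, there is $\mu^*$-a.e.\ a measurable invariant splitting $T_xM=E^u_p\oplus E^{cs}_p$, with $\dim E^u_p=u$, such that $\|df^{-k}_\uo|_{E^u_p}\|$ has exponential growth rate $-5\delta$ and $\|df^k_\uo|_{E^{cs}_p}\|$ has rate at most $0$. Define Euclidean norms by
\[
|w|_p^2=\sum_{k\ge0}e^{8\delta k}\|df^{-k}_\uo w\|^2\ \text{ on }E^u_p,\qquad
|w|_p^2=\sum_{k\ge0}e^{-2\delta k}\|df^k_\uo w\|^2\ \text{ on }E^{cs}_p .
\]
Let $2L_p$ map $\R^u$ and $\R^s$ isometrically onto these two spaces, measurably in $p$. Since $\|w\|\le|w|_p$, we have $\|L_p\|\le1$. With $f=f_{\omega_1}$, shifting the sums gives
\[
|df\,w|^2_{\tau p}=e^{8\delta}|w|_p^2+\|df\,w\|^2\ \text{ on }E^u_p,\qquad
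|df\,w|^2_{\tau p}\le e^{2\delta}|w|_p^2\ \text{ on }E^{cs}_p .
\]
Thus $L_{\tau p}^{-1}\,df\,L_p=\operatorname{diag}(A_p,S_p)$ satisfies the bounds in (b), and its norm is at most $e^{4\delta}+\|df\|$.

Call a finite measurable function $g$ {\it tempered} if $\frac1k\,g\circ\tau^{-k}\to0$ a.e. This holds whenever $g\circ\tau-g$ has integrable positive part. Indeed, Birkhoff's theorem then shows that $\frac1k(g-g\circ\tau^{-k})$ converges a.e.\ in $[-\infty,\infty)$, and this sequence tends to $0$ in measure. The criterion applies to $\log\|L_p^{-1}\|$, by \eqref{eq:int} and the bound
\[
\|L_{\tau p}^{-1}\|\le(e^{4\delta}+\|df\|)\,\|L_p^{-1}\|\,\|(df)^{-1}\| .
\]

For a large constant $C_M\ge\max\{1,2/r_M\}$, put $\beta(p)=C_M(1+\|f\|_{C^2})^2$. Then $\exp_{fx}^{-1}\circ f\circ\exp_x$ is defined on the closed ball of radius $1/\beta(p)$, and its derivative is $\beta(p)$-Lipschitz there. So (b) and (c) hold for any function
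\[
l(p)\ge\tilde l(p):=\beta(p)\,\|L_p^{-1}\|\,\|L_{\tau p}^{-1}\| .
\]
By \eqref{eq:int}, $\log\beta$ is integrable, and hence $\log\tilde l$ is tempered. The function $l(p)=\sup_{k\ge0}e^{-\delta k}\,\tilde l(\tau^{-k}p)$ is therefore finite on an invariant Borel set $\Gamma$ of full measure, and it also satisfies (a).
\end{proof}

\end{document}
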